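\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Space curves on a smooth surface of arbitrary degree]
{Deformations of space curves lying on a smooth surface of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C05; Secondary 14H50, 14J28, 14E30}
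\keywords{Hilbert scheme, space curve, quartic surface, log canonical model}

\begin{document}

\begin{abstract}
We ask when a maximal family of curves of degree $d$ and genus $g$ on smooth surfaces of degree $s$ in $\PP^3$ is a component of the Hilbert scheme. Let $s\ge3$ and $g\ge 2sd^{3/2}$. Under a smoothness assumption on certain negative curves, automatic for $s\le4$, we prove that the family is a component unless the surface carries a negative curve $E$ meeting the given curves in at most $(s-1)\deg E+2E^2$ points. The bound is sharp for every $s$. For quartic surfaces we give a necessary and sufficient condition in this range. It shows that Nasu's theorem on quadratically normal curves carries over from cubics to quartics, while the analogue of the Kleppe--Ellia conjecture is false. The proofs use log canonical models of degenerating surfaces.
\end{abstract}

\maketitle

\section{Introduction}

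Let $H(d,g)^{sc}$ be the Hilbert scheme of smooth connected curves of degree $d$ and genus $g$ in $\PP^3$. For an irreducible closed subset $W$, let $s(W)$ be the least degree of a surface through its general member. Following Kleppe \cite{Kleppe87}, we call $W$ {\em $s$-maximal} if $s(W)=s$ and $s(V)>s$ for all irreducible closed $V\supsetneq W$. To classify the components of $H(d,g)^{sc}$ by the invariant $s$, one has to decide which $s$-maximal families are components of $(H(d,g)^{sc})_{\rm red}$.

Suppose that a general member $C$ of $W$ lies on a smooth surface $S$ of degree $s$. If $H^1(\cI_C(s))=0$, then $W$ is a component. Otherwise $W$ may be a non-reduced component, as in Mumford's example \cite{Mumford}, or it may lie in a larger family, as in Ellia's \cite{Ellia}. For $s=3$, the Kleppe--Ellia conjecture predicts that $W$ is a component if $C$ is linearly normal, $d>9$ and $\dim W\ge4d$. Nasu \cite{Nasu} proved this for quadratically normal $C$. Less is known for $s\ge4$. Kleppe and Ottem \cite[Theorem~4.1]{KO} showed that a $4$-maximal family is a component if $d\ge31$, $h^1(\cI_C(1))\le d-25$ and $g>21+d^2/10$. Surfaces containing a line are treated in \cite{KO,Kleppe17}, and primary obstructions on $K3$ surfaces are computed in \cite{NasuK3,NasuCIQ}.

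In this paper we treat all $s\ge3$ under the assumption
\begin{equation}\label{range}
g\ge 2s\,d^{3/2}.
\end{equation}
Since the genus ranges up to about $d^2/2s$, this excludes a proportion of the values of $g$ that tends to zero as $d\to\infty$. Let $H$ be the plane class of $S$. We call an irreducible curve $E\subset S$ {\em low} if $C.E\le s\sqrt d\,(H.E)$. There are finitely many low curves, and their intersection matrix is negative definite (Lemma~\ref{low}).

\begin{thm}\label{main1}
Let $s\ge3$ and assume \eqref{range}. Let $W\subset H(d,g)^{sc}$ be an $s$-maximal family with a member $C$ on a smooth surface $S$ of degree $s$. Suppose that
\begin{itemize}
\item[$(*)$] every irreducible curve $E\subset S$ with $C.E<sH.E$ is smooth and meets no other low curve.
\end{itemize}
If $W$ is not a component of $(H(d,g)^{sc})_{\rm red}$, then there are a smooth low curve $E\subset S$ and an integer $l\ge1$ such that
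\[
H^0\bigl(E,N_{E/\PP^3}\otimes\cO_S(lE-C)\bigr)\ne0 .
\]
This curve satisfies
\begin{equation}\label{bound}
C.E\le (s-1)H.E+2E^2 .
\end{equation}
In particular, $W$ is a component if $C-(s-1)H$ is nef.
\end{thm}

Condition $(*)$ always holds for $s=3$, where the low curves are disjoint lines. It holds for a very general $C$ if $s=4$, because then $S$ has Picard number at most two. The bound \eqref{bound} is attained for every $s$ (Proposition~\ref{sharp}). For $s=3$ it says that $E$ is a line disjoint from $C$. Then $C$ is not linearly normal, so we obtain the Kleppe--Ellia conjecture in the range \eqref{range}.

For quartic surfaces we settle the question in the range \eqref{range}. If $H^1(\cI_C(4))=0$, then $W$ is a generically smooth component \cite[\S2]{KO}. The remaining case is as follows.

\begin{thm}\label{main2}
Let $g\ge8d^{3/2}$, and let $W\subset H(d,g)^{sc}$ be a $4$-maximal family whose very general member $C$ lies on a smooth quartic $S$ and has $H^1(\cI_C(4))\ne0$. Then $S$ contains a unique smooth rational curve $E$ with $C.E<4H.E$. Put $e:=H.E$ and $c:=C.E$. The family $W$ fails to be a component if and only if either
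\begin{enumerate}
\item[(a)] the linear series of plane sections is not an isolated point of $G^3_d(C)$, or
\item[(b)] $c=e=2$ or $c=e=4$.
\end{enumerate}
In all other cases $W$ is a generically non-reduced component.

Condition {\rm(a)} holds if $3c\le4e-5$, and fails if $h^0(T_{\PP^3}|_E\otimes\cO_{\PP^1}(-c-2))\le1$. If $\Pic S=\ZZ H\oplus\ZZ E$, then {\rm(a)} is equivalent to $3c\le4e-5$.
\end{thm}

\begin{cor}\label{cor}
In Theorem~\ref{main2}, $W$ is a generically non-reduced component whenever $C$ is quadratically normal. On the other hand, infinitely many such $W$ have a linearly normal general member and dimension at least $4d$, and yet are not components.
\end{cor}

We do not know whether $(*)$ can be dropped for $s\ge5$, and we make no general claim below the range \eqref{range}.

The proofs do not compute obstructions order by order. Suppose that $W$ lies in a larger family. A dimension count, modelled on those in \cite{Kleppe87,KO}, shows that a general curve of that family lies on a surface of small degree, with self-intersection close to $C^2$. We let this surface degenerate and pass to log canonical models, as in the theory of stable surfaces. The limit consists of $S$ and further components, attached to $S$ along low curves. One of these components yields the section in Theorem~\ref{main1}. It is a global counterpart of the infinitesimal deformations with poles of Mukai and Nasu \cite{MN,Nasu}.

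Section~\ref{sec:prelim} collects preliminaries. Theorems~\ref{main1} and \ref{main2} are proved in \S\ref{sec:proof1} and \S\ref{sec:proof2}, and \S\ref{sec:ex} contains examples. The ground field is $\mathbb C$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Maximal families and low curves}

If $d>s^2$, the projection from the Hilbert-flag scheme to $H(d,g)^{sc}$ is a closed immersion near $(C,S)$, and the $s$-maximal families are the images of its components. Hence
\begin{equation}\label{dimW}
\dim W\ge \binom{s+3}{3}-1+\chi(N_{C/S})\ge g-(s-4)d+18 .
\end{equation}
If $s=4$ and the very general $C\in W$ is not a complete intersection, then $S$ has Picard number two, $\dim W=g+33$ and $h^0(N_{C/\PP^3})=\dim W+h^1(\cI_C(4))$. See \cite[\S2]{KO} for these facts. We also use $H^1(\cI_C(n))\simeq H^1(S,nH-C)$.

\begin{lem}\label{low}
Assume \eqref{range} with $s\ge3$. Then $\sqrt d\ge3s^2$ and $3sd^{3/2}\le C^2<3g$. The divisor $C-\nu H$ is big for $0\le\nu\le\frac32s\sqrt d$. The low curves are finite in number and have a negative definite intersection matrix.
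\end{lem}

\begin{proof}
The first assertions follow from $C^2=2g-2-(s-4)d$ and the Hodge inequality $sC^2\le d^2$. For $\nu\le C^2/2d$, the class $C-\nu H$ has positive square and positive degree on $C$, so it is big. Every low curve has negative degree on the big divisor $C-\frac32s\sqrt d\,H$. It therefore occurs in the negative part of its Zariski decomposition.
\end{proof}

\subsection{Three lemmas on surfaces}

The first lemma is a form of an observation used in \cite{MN,Nasu}.

\begin{lem}\label{pole}
Let $\mathcal F$ be a vector bundle on $S$, let $P$ be an effective divisor not containing $C$, and let $\beta\in H^0(S,\mathcal F(P))$. If $\beta|_C$ has no pole, then $\beta|_P$ is the product of the equation of $C$ and a section of $\mathcal F(P-C)|_P$.
\end{lem}

\begin{proof}
Locally, $\beta$ lies in the submodule generated by the equations of $C$ and $P$, and the equation of $C$ is a non-zero-divisor on $P$.
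\end{proof}

\begin{lem}\label{section}
Let $N$ be a normal projective surface fibred over a smooth curve, with a section $\Gamma$ in its smooth locus such that $\Gamma^2>0$. Then the general fibre $F$ is rational, and $B.F\le1$ for every reduced curve $B$ disjoint from $\Gamma$.
\end{lem}

\begin{proof}
We may assume that $N$ is smooth. If $g(F)\ge1$, the relative canonical divisor of the relatively minimal model is nef, by Arakelov's theorem or the canonical bundle formula. Then sections have non-positive self-intersection, a contradiction. So $F\simeq\PP^1$. Contract the fibre components that miss $\Gamma$, to obtain a $\PP^1$-bundle. The horizontal components of $B$ stay disjoint from $\Gamma$, so they are negative curves by the Hodge index theorem. A $\PP^1$-bundle has at most one negative curve, and that curve is a section \cite[V.2.20--2.21]{Har}.
\end{proof}

\begin{lem}\label{neg}
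Let $f:Y\to Z$ be a proper birational morphism from a normal variety to a smooth one. Let $B\ge0$ be a divisor such that $f_*B$ is zero or smooth and reduced. If $K_Y+B$ is $f$-ample, then $f$ is an isomorphism.
\end{lem}

\begin{proof}
The divisor $K_Y+B-f^*(K_Z+f_*B)$ is effective, exceptional and $f$-ample. It vanishes by the negativity lemma \cite[Lemma~3.39]{KM}, so $f$ is finite.
\end{proof}

\subsection{Log canonical models}\label{subsec:lc}

Let $\cS\to\Delta$ be a projective family of surfaces over a smooth pointed curve $(\Delta,0)$. Let $\tilde\cX\to\cS$ be a projective resolution with reduced central fibre $\tilde X_0$. Let $\tilde\cD$ be zero or a horizontal prime divisor, such that $\tilde\cD+\tilde X_0$ has simple normal crossings. Then $(\tilde\cX,\tilde\cD+\tilde X_0)$ has a log canonical model $(\cX,\cD+X_0)$ over $\cS$; see \cite[Chapter~7]{KM} or \cite{HX}. This pair is log canonical, $\cX$ is Cohen--Macaulay, $X_0$ is reduced, and $K_\cX+\cD$ is ample over $\cS$. The construction is local on $\cS$. We use the following facts from \cite[Chapters~3--5]{Kol}.

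\begin{enumerate}
\item[(L1)] The fibre $X_0$ is semi-log-canonical. On the normalization $Y$ of a component, $K_\cX$ restricts to $K_Y+B$, where $B$ is the reduced conductor. The surface $X_0$ is obtained by gluing along an involution of the normalized conductor, and this involution preserves the different.
\item[(L2)] Let $(Y,D+B)$ be a log canonical surface pair with $D+B$ reduced and $D$ irreducible. The different on the normalization of $D$ vanishes if and only if $D$ is smooth, $Y$ is smooth along $D$, and $B\cap D=\emptyset$.
\item[(L3)] The different on a component of $\cD\cap X_0$ can be computed by restricting first to $\cD$ or first to $X_0$, with the same result.
\end{enumerate}

\section{Proof of Theorem~\ref{main1}}\label{sec:proof1}

Assume that $W$ is not a component, and choose an irreducible closed subset $V\supsetneq W$. Let $C'$ be a general member of $V$ and let $\Sigma\supset C'$ be a surface of least degree $m$. Then $m>s$, and $\Sigma$ is integral and not singular along $C'$. Let $X$ be the minimal resolution of the normalization of $\Sigma$. The strict transform of $C'$ in $X$ is isomorphic to $C'$, and we keep the same name for it. Put
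\[
\delta:=C^2-C'^2=K_X.C'-(s-4)d .
\]

\subsection{The surface containing the deformed curve}

\begin{lem}\label{delta}
We have $C'^2>3g/2$, $m<\sqrt d/3s$ and $\delta<s\sqrt d$.
\end{lem}

\begin{proof}
Since $h^0(\cO_{C'}(k))\le kd+1$, counting forms of degree $k$ gives $m\le\sqrt{6d}$. We have $K_X=(m-4)H-D$, where $D\ge0$ lies over the singular locus of $\Sigma$. Put $Q:=\cO_{C'}(K_X+4H)$ and $n:=\deg Q=sd+\delta$. Then $n\le md<g/2$, so
\[
C'^2=2g-2+4d-n>3g/2 .
\]
The Hodge inequality $mC'^2\le d^2$ now gives $m<\sqrt d/3s$. Hence $\Sigma$ is unique, and $n\le md<g/54$.

The partial derivatives of the equation of $\Sigma$ give sections of $K_X+3H$, not all vanishing on $C'$. So $|Q|$ maps $C'$ birationally, and Castelnuovo's bound yields $h^0(Q)\le2+n^2/2g$.

We estimate $\dim V$ by first moving $\Sigma$ and then moving $C'$ on it. The surfaces $\Sigma$ admit a simultaneous resolution over an open subset of their parameter variety. A tangent vector to this subset defines a section of the normal sheaf of $X\to\PP^3$, and hence of $K_X+4H$. Over the smooth locus of $\Sigma$, this section is the variation of the equation of $\Sigma$. Thus the surfaces depend on at most $h^0(K_X+4H)$ parameters. This number is at most $h^0(Q)$, because $(K_X+4H-C').H\le m^2-d<0$. The curves on a fixed $\Sigma$ depend on at most
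\[
h^0(N_{C'/X})=g-1+4d-n+h^0(K_X|_{C'})\le g-1+4d-n+h^0(Q)
\]
parameters. Comparing with \eqref{dimW}, we get $n-sd<n^2/g$. As $n/g<1/54$, it follows that $n<\frac{54}{53}sd$. Therefore $\delta<2s^2d^2/g\le s\sqrt d$.
\end{proof}

\subsection{Separating the curve from the other components}\label{subsec:sep}

Choose a smooth curve $\Delta\to V$ such that $0$ maps to $[C]$ and the other points map to general members. We may let it pass through a very general point of $V$. Let $t$ be a local parameter at $0$. Let $\cC\subset\cS\subset\PP^3\times\Delta$ be the families of curves $C_t$ and of surfaces $\Sigma_t$. The surface $\cC$ is smooth.

After shrinking $\Delta$ and making a finite base change, semistable reduction gives $\tilde\cX\to\cS$ as in \S\ref{subsec:lc}. Its fibres for $t\ne0$ are the surfaces $X_t$ above, and $\tilde\cD$ is the strict transform of $\cC$. Let $(\cX,\cD+X_0)$ be the log canonical model, and $\varphi:\cX\to\PP^3$ the natural map. The divisor $K_{X_t}$ is nef over $\Sigma_t$. So, for $t\ne0$, the model only contracts $(-2)$-curves disjoint from $C_t$.

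\begin{lem}\label{sep}
The map $\cD\to\cC$ is an isomorphism, and $\cX\to\Delta$ is smooth along the central fibre $C_0$ of $\cD$. Let $Y$ be the normalization of the component of $X_0$ containing $C_0$, with conductor $B$. Then $B\cap C_0=\emptyset$, the map $\varphi$ induces a birational morphism $f:Y\to S$, and every curve contained in $f(B)$ is low.
\end{lem}

\begin{proof}
Apply adjunction to the normalization $\cD^\nu$. The different has no horizontal component. Its coefficients are at most one, and it contains the central fibre, which is Cartier. So it equals this fibre, and $K_{\cD^\nu}$ is ample over $\cC$. By Lemma~\ref{neg}, $\cD^\nu\simeq\cD\simeq\cC$.

At the generic point of $C_0$, the log canonical pair $(\cX,\cD+X_0)$ has at most two boundary branches. So $X_0$ has just one branch there. It is then smooth at this point, and so is $\cX$, since $X_0$ is Cartier. The different on $C_0$, computed through $\cD$, is zero. By (L2) and (L3), $Y$ is smooth along $C_0$ and $B\cap C_0=\emptyset$. As $X_0$ is Cohen--Macaulay, it is locally connected in codimension one, so it coincides with $Y$ near $C_0$. Thus the family is smooth along $C_0$, and
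\[
C_0^2=C'^2>C^2/2 .
\]

Suppose that $\varphi(Y)=C$. Then $C_0$ is a section of $Y\to C$, and Lemma~\ref{section} gives $(K_Y+B+C_0).F\le0$ for a general fibre $F$. This contradicts relative ampleness. So $\varphi(Y)$ is an integral surface of degree at most $m$ containing $C$. It equals $S$, because $ms<d$. The Hodge inequality for $f^*C$ and $C_0$ reads $(\deg f)\,C^2\,C_0^2\le(C^2)^2$. Hence $\deg f=1$.

Resolve $Y$ away from $C_0$, and factor the resulting map to $S$ into blow-ups of points. Exactly $\delta$ of the centres lie on strict transforms of $C$. If $E\subset f(B)$ is an irreducible curve, its strict transform ends up disjoint from $C_0$. So $C.E$ is the sum of the multiplicities of $E$ at these $\delta$ centres. Each multiplicity is at most $H.E$. Thus $C.E\le\delta\,H.E$, and $E$ is low by Lemma~\ref{delta}.
\end{proof}

\begin{lem}\label{exist}
There is an irreducible curve $E\subset f(B)$ with $C.E<sH.E$.
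\end{lem}

\begin{proof}
Suppose not. We construct forms $F_n$ of degree $s$, with coefficients in $\mathbb C[t]$, whose pull-backs to $\cX$ vanish to order at least $n$ along $Y$. Let $F_1$ be the equation of $S$. Given $F_n$, regard $\beta:=(F_n/t^n)|_Y$ as a rational section of $\cO_S(s)$. Its polar divisor $P$ is supported on $f(B)$. Also $\beta|_C$ is regular, because $F_n$ is divisible by $t^n$ on the smooth surface $\cC$.

By Lemma~\ref{pole}, $\cO_P(sH+P-C)$ has a section that is nonzero at the generic point of every component of $P$. Hence $P^2\ge(C-sH).P\ge0$. The components of $P$ are low, so $P=0$. Thus $\beta$ comes from a form $G$ of degree $s$, and we put $F_{n+1}:=F_n-t^nG$.

The limit of the $F_n$ is a nonzero form over $\mathbb C[[t]]$ vanishing on $\cC$. So the general $C_t$ lies on a surface of degree $s$, contrary to $m>s$.
\end{proof}

Fix such a curve $E$. By $(*)$, it is smooth and disjoint from the other curves in $f(B)$. Also $E^2<0$.

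\subsection{The component attached along $E$}\label{subsec:flat}

Now let $\cX^\flat$ be the log canonical model of $(\tilde\cX,\tilde X_0)$ over $\cS$, and write $\varphi$ also for its map to $\PP^3$. It agrees with $\cX$ over $\cS\setminus\cC$. Near the generic point of $C_0$, the threefold $\cX$ is smooth and quasi-finite over $\cS$, so it coincides with the normalization of $\cS$. By Lemma~\ref{neg}, $\cX^\flat$ agrees with $\cX$ there too.

Let $Y^\flat$ be the normalized component of $X_0^\flat$ corresponding to $Y$. The curves of $S$ that are images of its conductor curves are therefore exactly the curves in $f(B)$. By Lemma~\ref{neg}, $Y^\flat\to S$ is an isomorphism over a neighbourhood of $E$, and the conductor is $E$ there. We identify $Y^\flat$ with $S$ near $E$.

Since $\varphi$ embeds $E$, and $Y^\flat\to S$ is birational, $E$ is glued to a curve on another normalized component $N$. The different on $E$ is zero. By (L1) and (L2), near $E$ the fibre $X_0^\flat$ is the transversal union of the two smooth surfaces $S$ and $N$. So at each point of $E$ there are analytic coordinates in which
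\[
\cX^\flat=\{xy=t^ka(z,t)\},\qquad S=\{x=t=0\},\qquad N=\{y=t=0\},
\]
with $a(z,0)\not\equiv0$. The functions $a(z,0)$ patch to a nonzero section $\sigma$ of $T^1_{X_0^\flat}|_E=N_{E/S}\otimes N_{E/N}$. Consequently
\[
\deg N_{E/N}\ge-E^2>0 .
\]

If $\varphi(N)=E$, then Lemma~\ref{section} shows that $K_{\cX^\flat}$ has non-positive degree on the general fibre of $N\to E$. This is impossible, so $\varphi(N)$ is a surface. Let $l\ge1$ be the least order of vanishing along $E\subset N$ of the pull-backs of local sections of $\cI_{E/\PP^3}$. Taking terms of order $l$ and multiplying by $\sigma^l$, we get a nonzero homomorphism
\[
v:N_{E/\PP^3}^\vee\longrightarrow N_{E/N}^{-l}\longrightarrow N_{E/S}^{\,l} .
\]

\begin{lem}\label{vanish}
The homomorphism $v$ vanishes on the scheme $C\cap E$.
\end{lem}

\begin{proof}
Let $p\in C\cap E$ have intersection multiplicity $\mu$, and use the coordinates above at $p$. Map the germ $\mathcal N=\{x'y=t^k\}$, with coordinates $x',y,z,t$, to $\cX^\flat$ by $x=a(z,t)x'$. This map is an isomorphism where $y\neq0$, and it identifies $\{x'=t=0\}$ with $S$. Put $N':=\{y=t=0\}\subset\mathcal N$. For $h\in\cI_{E/\PP^3,p}$ we have
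\begin{equation}\label{lead}
h|_{N'}=v(h)\,x'^{\,l}+(\text{higher powers of }x').
\end{equation}

Let $\cD'\subset\mathcal N$ be the closure of the curves $C_t$, $t\ne0$. It maps into $\cC$, so it does not contain $E$. Since $\mathcal N$ is the quotient of a smooth germ by a cyclic group of order $k$, the divisor $k\cD'$ is defined by a function $G$. The restriction of $G$ to $S$ defines $kC$. Its restriction to $N'$ defines $kR$, where $R$ is an effective integral divisor, because $\mathcal N$ is smooth off $E$. Restricting both to $E$, we find $(R.E)_p=\mu$. In particular, the multiplicities of $R$ are at most $\mu$.

The strict transform of $\cC$ in $\cX^\flat$ is birational to $\cC$. The component of its central fibre dominating $C$ lies in $Y^\flat$. So every component of $R$ is mapped to $p\in\PP^3$. It follows that the elements of $\mathfrak m_p^{\mu}$ pull back to functions vanishing on the divisor $R$. The same holds for the elements of $\cI_{C/\PP^3,p}$, since they extend to functions vanishing on $\cC$, and hence on $\cD'$.

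Now $\cI_{E/\PP^3,p}\subset\cI_{C/\PP^3,p}+\mathfrak m_p^\mu$. So $h|_{N'}$ is divisible both by $x'^{\,l}$ and by the equation of $R$, which are coprime. By \eqref{lead}, $v(h)$ vanishes to order at least $\mu$ at $p$.
\end{proof}

Thus $v$ gives a nonzero section of $N_{E/\PP^3}\otimes\cO_S(lE-C)$. The bundle $N_{E/\PP^3}$ has degree $sH.E+E^2$, and $N_{E/\PP^3}(-H)$ is globally generated. Therefore its line subbundles have degree at most $(s-1)H.E+E^2$. We conclude that
\[
C.E\le(s-1)H.E+(l+1)E^2\le(s-1)H.E+2E^2 .
\]
This proves Theorem~\ref{main1}. \qed

\section{Proof of Theorem~\ref{main2}}\label{sec:proof2}

The divisor $C-4H$ is big and $H^1(S,4H-C)\ne0$, so $C-4H$ is not nef. Hence there is an irreducible curve $E$ with $c<4e$. It is low, so it is a $(-2)$-curve. As $S$ has Picard number two, $E$ is the only low curve. Moreover $\dim W=g+33$, and $W$ is generically non-reduced if it is a component.

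Write $C=xH+yE$ with $x,y\in\mathbb Q$, and put $\Lambda:=H+\frac e2E$. The class $\Lambda$ is nef and orthogonal to $E$, and $C+\frac c2E=x\Lambda$. Since $C-6\sqrt d\,H$ is big, we have $x>6\sqrt d$. From $2y=xe-c>(x-4)e$ and $d=4x+ye$ we get $y>2e$ and $e<\sqrt d$. In particular
\begin{equation}\label{cx}
c<4\sqrt d<x .
\end{equation}
A positive combination of $H$ and $E$ with non-negative degree on $E$ is nef and big. This applies to $C-E$, and to $C-eE-iH$ for $i=0,1,2$. A class whose coefficient of $H$ is negative is not effective.

Since $H^1(S,C-E)=0$, the equation of $C$ restricts to a general element $z\in H^0(E,\cO_{\PP^1}(c))$. Finally, a pencil of degree $k$ on $C$ and a general pencil of plane sections map $C$ birationally to $\PP^1\times\PP^1$. So $g\le(k-1)(d-1)$, and the gonality of $C$ exceeds $g/d\ge8\sqrt d>c$. The same bound on the gonality holds for every member of $H(d,g)^{sc}$.

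\subsection{Deformations of the embedding}

Put $\cT:=T_{\PP^3}|_S$ and $\cV:=T_{\PP^3}|_E$, and write $\cV(n):=\cV\otimes\cO_{\PP^1}(n)$. Let $\partial:H^0(\cV(n))\to H^1(\cO_{\PP^1}(n))$ be the coboundary map of the Euler sequence. Condition (a) means that $\Hom(C,\PP^3)$ has dimension greater than $15$ at the given embedding. The tangent space there is $H^0(\cT|_C)$, which contains $H^0(\cT)=\mathfrak{sl}_4$.

\begin{lem}\label{xi}
Every $\xi\in H^0(\cT|_C)\setminus\mathfrak{sl}_4$ extends to a rational section $\tilde\xi$ of $\cT$ with polar divisor $jE$, where $1\le j\le e$. Its leading term along $E$ is $zv$ with $0\ne v\in H^0(\cV(-c-2j))$. If $j=1$, then $\partial(zv)=0$.
\end{lem}

\begin{proof}
The sheaf $\cO_S(C-eE-H)$ is $0$-regular, since $H^1(C-eE-2H)=0$ and $H^2(C-eE-3H)=0$. Therefore
\[
H^0(H)\otimes H^0(C-eE-H)\longrightarrow H^0(C-eE)
\]
is surjective. Also $H^1(H+eE-C)=0$. By the Euler sequence and Serre duality, $H^1(\cT(eE-C))=0$. So $\xi$ extends to a section of $\cT(eE)$, and Lemma~\ref{pole} gives the leading term. If $j=1$, then $\tilde\xi$ lifts to $H^0(H+E)^{\oplus4}$, because $H^1(S,E)=0$. Hence $\partial(zv)=0$.
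\end{proof}

\begin{prop}\label{embed}
\begin{enumerate}
\item If $3c\le4e-5$, then {\rm(a)} holds.
\item If $h^0(\cV(-c-2))\le1$, then {\rm(a)} fails.
\item If $\Pic S=\ZZ H\oplus\ZZ E$, then $h^0(\cV(-c-2))=\max\{0,4e-3c-3\}$.
\item If {\rm(a)} holds, then $W$ is not a component.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Riemann--Roch, there is a subspace $U\subset H^0(S,H+E)$ of dimension $e+3$ containing $H^0(S,H)$. It injects into $H^0(\cO_C(H+E))$. Consider the pairs $(D,U')\in C^{(c)}\times\mathrm{Gr}(4,U)$ such that $U'$ vanishes on $D$. They form the zero locus of a section of a vector bundle of rank $4c$. At the point $(C\cap E,H^0(H))$, this locus has dimension at least $c+4(e-1)-4c\ge1$. Each pair defines the series $(\cO_C(H+E-D),U')\in G^3_d(C)$. Distinct pairs define distinct series, since the gonality of $C$ exceeds $c$.

(2) We show that $H^0(\cT|_C)=\mathfrak{sl}_4$. Otherwise, in Lemma~\ref{xi} we must have $j=1$, and $v$ spans $H^0(\cV(-c-2))$. The kernel of $\partial$ on this space is $H^0(\cO_{\PP^1}(e-c-2))^{\oplus4}$. Its dimension is divisible by four, so it is zero, and $\partial v\ne0$. As $z$ is general, Serre duality gives $\partial(zv)=z\,\partial v\ne0$, a contradiction.

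(3) We argue as is customary for Lazarsfeld--Mukai bundles. Put $\mathcal G:=\cT(-H)$. For a coherent sheaf on $S$, let $\alpha\in\ZZ$ be the coefficient of $H$ in its first Chern class. Then $\alpha\ge0$ for torsion sheaves.

Every nonzero torsion-free quotient of $\mathcal G$ has $\alpha\ge1$. Indeed, its determinant has no fixed component. If $\alpha=0$, this determinant is trivial, and so is the double dual of the quotient. That contradicts $H^0(\mathcal G^\vee)=0$.

Let $u:\mathcal G\to\mathcal G(E)$ be a homomorphism. Its characteristic polynomial has constant coefficients, since $h^0(jE)=1$ for $j\ge0$. So $u-\lambda$ has rank less than three for some $\lambda\in\mathbb C$. If $u\ne\lambda$, then both the image of $u-\lambda$ and its cokernel modulo torsion have $\alpha\ge1$. This contradicts $\alpha(\mathcal G(E))=1$.

Thus $H^0(\mathcal End\,\mathcal G\,(E))=\mathbb C$. Since $\chi(\mathcal End\,\mathcal G)=2$, we get $H^1(\mathcal End\,\mathcal G)=0$, and then $H^0(\mathcal End\,\cV\otimes\cO_{\PP^1}(-2))=0$. So the degrees of the summands of $\cV$ differ by at most one. As $\deg\cV=4e$, the formula follows.

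(4) Suppose that $W$ is a component. It is then the only component through $C$, so the reduced scheme $\Hom(C,\PP^3)_{\rm red}$ maps into $W$ near the given embedding. By (a), it has a tangent vector $\xi\notin\mathfrak{sl}_4$. This vector lifts to the Hilbert-flag scheme. If $F$ is the equation of $S$, this means that $\xi(F)$ is the restriction of a quartic form to $C$. Then $\tilde\xi(F)$ equals that form on $S$, because $4H+eE-C$ is not effective. Hence $v$ takes values in $T_S|_E$.

The bundle $T_S|_E$ is an extension of $\cO_{\PP^1}(-2)$ by $T_E=\cO_{\PP^1}(2)$. This forces $c=0$, $j=1$, and $v$ generates $H^0(T_E\otimes\cO_{\PP^1}(-2))$. But then $\partial(zv)$ is a nonzero multiple of $c_1(\cO_E(H))\ne0$, contrary to Lemma~\ref{xi}.
\end{proof}

\subsection{Projections of $K3$ surfaces from nodes}

\begin{prop}\label{sporadic}
If {\rm(b)} holds, then $W$ is not a component.
\end{prop}

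\begin{proof}
Write $c=e=2p$, so that $\Lambda=H+pE$ and $x\Lambda=C+pE$ are integral classes. Choose a smooth family of $K3$ surfaces $K_t$ over a disc, with $K_0=S$, such that $\Lambda$ extends, $E$ does not extend to first order, and the very general $K_t$ has Picard number one. The normal bundle of $E$ in the total space is $\cO_{\PP^1}(-1)^{\oplus2}$. Blow up $E$. The central fibre becomes $S\cup T$, where $T=\PP^1\times\PP^1$ contains $E$ as the diagonal. The line bundles
\[
\mathcal H:=\Lambda-pT,\qquad \mathcal L:=x\Lambda-pT
\]
restrict to $H$ and $C$ on $S$, and both restrict to $\cO(p,p)$ on $T$.

The curve $C$ meets $E$ transversally in $2p$ points. Attach lines of one ruling of $T$ at $p$ of these points, and lines of the other ruling at the remaining $p$. We obtain a divisor $\Gamma_0\in|\mathcal L|_{S\cup T}|$. Its lines cross in a set $Z\subset T\setminus E$ of $p^2$ points. The Koszul resolution of $Z$ shows that $\cI_{Z/T}(p-1,p-1)$ has no cohomology. Hence
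\[
H^i(S\cup T,\cI_Z\otimes\mathcal M)\simeq H^i(S,\mathcal M|_S)\qquad(\mathcal M=\mathcal H,\mathcal L),
\]
and these groups vanish for $i>0$.

The vanishing for $\mathcal L$ shows that $\Gamma_0$ deforms to curves $\Gamma_t\subset K_t$ that keep these $p^2$ nodes. Call the set of them $Z_t$. The vanishing for $\mathcal H$ shows that the four coordinates on $S$ extend to sections of $\cI_{Z_t}\otimes\mathcal H$. They define rational maps $\psi_t:K_t\dashrightarrow\PP^3$, whose images are surfaces of degree at most $\Lambda^2\le12$.

Normalize the family $\Gamma_t$ along the $p^2$ sections of nodes, and divide the four sections by the preimages of the nodes. The central curve is now $C$ with $2p$ rational tails. The resulting line bundle has degree zero on each tail, and the sections have no common zero on $C$. So we get a morphism to $\PP^3$ that embeds $C$ and contracts the tails. Its images $C_t\subset\psi_t(K_t)$ form a deformation of $C$ in $H(d,g)^{sc}$.

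Suppose that $C_t$ lies on a quartic $S_t$ for a small very general $t$. Then $S_t$ is smooth, and $S_t=\psi_t(K_t)$ because $d>48$. A dominant rational map between projective $K3$ surfaces preserves the rank of the transcendental lattice. So $S_t$ has Picard number one, and $C_t$ is a complete intersection. Then $4C^2=d^2$, so $C$ is proportional to $H$, which is false. Thus the very general member of $W$ is a limit of curves outside $W$.
\end{proof}

\subsection{There are no other cases}

Assume that $W$ is not a component and that (a) fails. We prove (b), using the notation of \S\ref{sec:proof1} with $C'$ very general in $V$. Here $\delta=K_X.C'<4\sqrt d$.

\medskip
{\em Step 1: the minimal model $K$ of $X$.}
The semistable fibre $\tilde X_0$ has a component birational to $S$, so $p_g(X)\ge1$. Let $P$ be the pull-back to $X$ of the canonical class of $K$. It is nef, and $P.C'\le\delta$. As in Lemma~\ref{low}, $C'-6\sqrt d\,H$ is big. If $P\not\equiv0$, we would get $P.C'>6\sqrt d\,P.H\ge6\sqrt d$, which is impossible. So $K$ is a $K3$ surface or an abelian surface. Let $\Gamma\subset K$ be the image of $C'$.

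Since (a) fails, the general fibre of $V\to M_g$ has dimension at most $15$. As $\dim V\ge g+34$, the image of $V$ has dimension at least $g+19$. Curves of geometric genus $g$ on a fixed $K3$ or abelian surface move in families of dimension at most $g$. Projective $K3$ surfaces form countably many families of dimension $19$, and abelian surfaces depend on three moduli. It follows that $K$ is a very general polarized $K3$ surface, of Picard number one, and that $\Gamma$ is general in a component of the family of curves of geometric genus $g$ on $K$.

Dedieu and Sernesi proved that such a general curve is nodal if its normalization is not trigonal \cite[Theorem~(B.4)]{DS}. So $\Gamma$ is nodal, say with $\nu$ nodes.

Let $M$ be the push-forward of $H$ to $K$. Every node of $\Gamma$ is blown up in $X\to K$. By the minimality of $X$, every $(-1)$-curve on it has positive degree with respect to $H$. So $|H|$ has multiplicity at least one at each centre of $X\to K$. Consequently
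\begin{equation}\label{nodes}
M.\Gamma-d\ge2\nu=\Gamma^2-C^2 .
\end{equation}

\medskip
{\em Step 2: comparison of lattices.}
The only curve in $f(B)$ is $E$. By Lemma~\ref{neg} and \S\ref{subsec:flat}, $Y^\flat=S$ and $\cX^\flat\to\Delta$ is smooth along $S\setminus E$. Multiply the holomorphic $2$-forms of the $X_t$ by a suitable power of $t$. They then converge to a nonzero rational $2$-form on $S$, regular outside $E$. This form has no zeros, since $h^0(jE)=1$ for $j\ge0$.

Let $U\subset S$ be the complement of an open tubular neighbourhood of $E$. For small $t$, we can transport $U$ diffeomorphically into $X_t$. The image misses the zeros of the $2$-form, which are the exceptional curves of $X_t\to K$. As $H_2(U,\ZZ)=E^\perp\subset H_2(S,\ZZ)$, we obtain an isometric embedding $E^\perp\subset H_2(K,\ZZ)$. On $E^\perp$, intersection with $M$ and $\Gamma$ agrees with intersection with $H$ and $C$.

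The lattice $E^\perp$ has discriminant $2$. So it is primitive in $H_2(K,\ZZ)$, and its orthogonal complement is generated by a class $\epsilon$ with $\epsilon^2=-2$. Hence
\[
M=\Lambda+\alpha\epsilon,\qquad\Gamma=x\Lambda+\beta\epsilon,\qquad\alpha,\beta\in\tfrac12\ZZ .
\]
As $K$ has Picard number one, $\beta=x\alpha$. Also
\[
0\le2\nu=\Gamma^2-C^2=c^2/2-2\beta^2 .
\]
By \eqref{cx}, $|\beta|\le c/2<x/2$. Therefore $\alpha=\beta=0$.

It follows that $\Lambda$ and $x\Lambda$ are integral classes, so $e$ and $c$ are even. Moreover $M.\Gamma-d=x\Lambda^2-d=ce/2$. Thus \eqref{nodes} gives $c\le e$. On the other hand, $3c\ge4e-4$ by Proposition~\ref{embed}(1). Hence $c=e=2$ or $c=e=4$.

Together with Propositions~\ref{embed} and \ref{sporadic}, this proves Theorem~\ref{main2}. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $W$ is not a component. We claim that $c\le2e-2$. This is clear in case (b). In case (a) we have $h^0(\cV(-c-2))\ge2$. For $e=1$ and $e=2$, the splitting type of $\cV$ is $(2,1,1)$ and $(3,3,2)$ respectively. So $e=1$ is impossible, and $e=2$ gives $c\le1$. For $e\ge3$, the curve $E$ is not planar, so all summands of $\cV$ have degree at least $e+1$. Their degrees are then at most $2e-2$, and $c\le2e-4$. This proves the claim.

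Now $H^0(\cO_E(2H+E-C))\ne0$, and this space injects into $H^1(S,2H-C)$. So $C$ is not quadratically normal. The second assertion is shown in Example~\ref{quartics}.
\end{proof}

\section{Examples}\label{sec:ex}

We first show that \eqref{bound} is sharp. For $s=3$, the following construction gives Ellia's curves \cite{Ellia}, which are limits of projections of curves on quartic del Pezzo surfaces.

\begin{prop}\label{sharp}
Let $s\ge3$. Let $S$ be a general surface of degree $s$ containing a smooth conic $q$, and let $E\sim H-q$ be the residual plane curve. Let $C$ be a general member of $|(s-3)H+m(H+E)|$, where $m\ge1$ and $d>s(s+1)$. These curves form an $s$-maximal family that is not a component, and
\[
C.E=(s-1)H.E+2E^2 .
\]
For large $m$, the inequality \eqref{range} holds and $E$ is the only low curve.
\end{prop}

\begin{proof}
We have $H.E=-E^2=s-2$, so both sides of the equality are $(s-3)(s-2)$. The last assertion follows from $d=(2s-2)m+O(1)$ and $g=(s-1)m^2+O(m)$, since $C-s\sqrt d\,H$ is then a positive combination of $H$ and $E$.

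Along a deformation of the pair $(C,S)$, the class of $q$ stays algebraic. The conic itself deforms, because $H^1(S,q)=0$. So the family is $s$-maximal.

Let $P$ be the blow-up of $\PP^3$ along $q$, and let $\Lambda$ be the class of the quadrics through $q$. The strict transform $\Pi=\{\pi=0\}$ of the plane of $q$ has class $\Lambda-H$, and $\Lambda|_\Pi$ is trivial. We regard $S$ as a divisor $\{F=0\}\subset P$ of class $(s-2)H+\Lambda$. Then $\Lambda|_S=H+E$.

Since $K_P=-2H-\Lambda$ and $H+m\Lambda$ is ample, we have $H^1(P,(m-1)\Lambda-H)=0$. Hence $C$ is cut out on $S$ by a section $\Phi$ of $(s-3)H+m\Lambda$. Fix $u\in H^0(m\Lambda)$ and $w\in H^0(2\Lambda)$ with no zeros on $\Pi$. We can write $\Phi=uD+\pi\Psi$ with $D\in H^0((s-3)H)$. Consider the scheme defined by the $2\times2$ minors of
\[
\begin{pmatrix}\pi&u&tw\\-D&\Psi&F\end{pmatrix}.
\]
For $t=0$ its ideal is $(\Phi,\pi F,uF)=(\Phi,F)$, so it is $C$. It has the expected codimension. Varying $(F,D,\Psi,t)$ and the conic therefore gives an irreducible flat family of space curves, whose closure contains the $s$-maximal family.

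The general curve of this family lies on $\{\pi F+twD=0\}$, which is a general member of $|(s-3)H+2\Lambda|$. The image of this surface in $\PP^3$ is irreducible of degree $s+1$. As $d>s(s+1)$, the curve lies on no surface of degree $s$.
\end{proof}

\begin{ex}
Take $s=4$ and $m=5$ in Proposition~\ref{sharp}. Then $(d,g)=(34,108)$ and $\dim W=141>4d$. The curve $C$ is linearly normal, since $C-H$ is nef and big. Also $H^1(\cI_C(4))\neq0$, since $(C-4H).E=-6$. Nevertheless $C$ deforms to curves on quintic surfaces with a double conic.
\end{ex}

\begin{ex}\label{quartics}
For every $e\ge1$, there is a smooth quartic $S$ with $\Pic S=\ZZ H\oplus\ZZ E$, where $E$ is a smooth rational curve of degree $e$; see \cite{Mori} and \cite[Lemma~2.13]{NasuK3}. Fix $c$ with $0\le c\le4e-2$, and assume that $c$ is even if $e$ is even. The classes $xH+yE$ with $xe-2y=c$ and $x\gg0$ contain smooth connected curves $C$ with $g\ge8d^{3/2}$. They satisfy $H^1(\cI_C(4))\ne0$, because $H^0(\cO_E(4H+E-C))\ne0$.

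By Theorem~\ref{main2}, the corresponding family of dimension $g+33>4d$ is a generically non-reduced component, except for the following values of $c$:
\[
\begin{array}{c|ccccc}
e&1&2&3&4&\ge5\\\hline
c&\text{none}&0,2&0,1,2&0,2,4&c\le(4e-5)/3
\end{array}
\]
For these values it is not a component. If $c\ge e$, then $C-H$ is nef and big, so $C$ is linearly normal. Thus the analogue of the Kleppe--Ellia conjecture for quartics fails for $c=e\in\{2,4\}$ and whenever $e\le c\le(4e-5)/3$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{DS} T.~Dedieu and E.~Sernesi, {\em Equigeneric and equisingular families of curves on surfaces}, Publ. Mat. 61 (2017); arXiv:1410.4221.

\bibitem{Ellia} Ph.~Ellia, {\em D'autres composantes non r\'eduites de $\mathrm{Hilb}\,\PP^3$}, Math. Ann. 277 (1987).

\bibitem{HX} C.~D.~Hacon and C.~Xu, {\em Existence of log canonical closures}, Invent. Math. 192 (2013); arXiv:1105.1169.

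\bibitem{Har} R.~Hartshorne, {\em Algebraic Geometry}, Springer, 1977.

\bibitem{Kleppe87} J.~O.~Kleppe, {\em Non-reduced components of the Hilbert scheme of smooth space curves}, in: Space Curves, Lecture Notes in Math. 1266, Springer, 1987.

\bibitem{Kleppe17} J.~O.~Kleppe, {\em The Hilbert scheme of space curves sitting on a smooth surface containing a line}, arXiv:1801.01101.

\bibitem{KO} J.~O.~Kleppe and J.~C.~Ottem, {\em Components of the Hilbert scheme of space curves on low-degree smooth surfaces}, Internat. J. Math. 26 (2015); arXiv:1204.4819.

\bibitem{Kol} J.~Koll\'ar, {\em Singularities of the Minimal Model Program}, Cambridge Univ. Press, 2013.

\bibitem{KM} J.~Koll\'ar and S.~Mori, {\em Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.

\bibitem{Mori} S.~Mori, {\em On degrees and genera of curves on smooth quartic surfaces in $\PP^3$}, Nagoya Math. J. 96 (1984).

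\bibitem{MN} S.~Mukai and H.~Nasu, {\em Obstructions to deforming curves on a $3$-fold, I}, J. Algebraic Geom. 18 (2009); arXiv:math/0609284.

\bibitem{Mumford} D.~Mumford, {\em Further pathologies in algebraic geometry}, Amer. J. Math. 84 (1962).

\bibitem{NasuK3} H.~Nasu, {\em Obstructions to deforming curves on a $3$-fold, III: Deformations of curves lying on a $K3$ surface}, arXiv:1601.07301.

\bibitem{Nasu} H.~Nasu, {\em Obstructions to deforming space curves lying on a smooth cubic surface}, arXiv:1909.08452.

\bibitem{NasuCIQ} H.~Nasu, {\em Obstructions to deforming space curves lying on a complete intersection of quadrics}, arXiv:2610.30962.

\end{thebibliography}

\end{document}
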